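\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\G{{\cal G}}
\def\A{{\cal A}}
\def\one{{\bf 1}}
\def\dv{\mathop{\rm div}}
\def\tcov{t_{\rm cov}}
\def\thit{t_{\rm hit}}
\def\pf{\noindent{\sc Proof:} }
\def\endpf{\hfill\rule{0.5em}{0.5em}\vskip .2in}

\begin{document}

\title{When Does The Occupation Measure Hide The Particle?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Run a reversible Markov process for a fixed time, and reveal only how long it
has spent in each part of space. We prove that if the process has continuous
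local times, then the conditional law of its terminal point is equivalent to the
reference measure on an open set, and its positions at finitely many times have
a joint conditional density. For diffusions with sub-Gaussian heat kernels, the
conditional law of the terminal point is absolutely continuous when the spectral
dimension is less than two, and singular otherwise. On every finite network, the
position of a random walk given all of its local times becomes close to
stationary, in separation distance, at a time comparable to the cover time.
From then on it is, to first order, a sample from the square root of the local
times. No Markov property of local times in the space variable is used. The
proofs rest on an inequality that bounds the likelihood ratio of two terminal
points by a correlation in the plane rotator model.
\end{abstract}

\section{Introduction}

\begin{quotation}
{\footnotesize\it `If a herd of buffaloes had passed along there could not be a
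greater mess.'}

\smallskip
\noindent{\small Sherlock Holmes, in A. Conan Doyle's {\em A Study in Scarlet}.}
\end{quotation}

\noindent
A particle that seldom crosses its own track can be followed to the end of it.
Pemantle, Peres, Pitman and Yor \cite{PPPY} proved that the terminal point of
Brownian motion in $\R^d$ is a function of its occupation measure when $d\ge2$.
When $d\ge3$, the radial projection of that measure suffices. They conjectured
that the projection does not suffice in the plane; Zhao and Zhao \cite{ZZ} have
announced a disproof. On the line the particle is hidden. This can be read from
the Ray--Knight theorems, and Warren and Yor \cite{WY} described the randomness
that remains.

Proving that a particle is hidden is a different task from finding it. One must
show that two laws for the occupation measure, belonging to different terminal
points, are not mutually singular. The authors of \cite{PPPY} named the absence
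of a Ray--Knight theorem as the obstacle in their setting. The obstacle is a
general one. Local times are not Markov in space for processes with jumps
\cite{EK}, and a fractal such as the Sierpi\'nski carpet has no linear order in
which to explore them. This leaves the following question.

\begin{question}
For which reversible Markov processes does the occupation measure leave the
terminal point undetermined, and what is then its conditional law?
\end{question}

Let $E$ be a locally compact separable metric space and $m$ a Radon measure on
$E$ with full support. Let $X$ be a Hunt process on $E$ with infinite lifetime
and symmetric transition densities $p_t(x,y)$ with respect to $m$. Its
occupation measure is
\[
\mu_t(B):=\int_0^t\one_{X_s\in B}\,ds .
\]
We say that $X$ {\em has continuous local times} if
$g(x,y):=\int_0^\infty e^{-t}p_t(x,y)\,dt$ is finite and continuous, and the
local times $L_t(y)$, normalized by $\mu_t(dy)=L_t(y)\,m(dy)$, are jointly
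continuous in $(t,y)$. Knowing $\mu_t$ is then the same as knowing the function
$L_t$.

\begin{theorem}\label{th:main}
Suppose that $X$ has continuous local times. Fix $x\in E$ and $t>0$. The
following hold $\P_x$-almost surely.

{\em (i)} The conditional law of $X_t$ given $\mu_t$ is equivalent to the
restriction of $m$ to a set that is both open and closed in $\{y:L_t(y)>0\}$.
This set contains the connected component of $X_t$ in $\{y:L_t(y)>0\}$.

{\em (ii)} For fixed $0<t_1<\dots<t_n\le t$, the conditional law of
$(X_{t_1},\dots,X_{t_n})$ given $\mu_t$ is absolutely continuous with respect to
$m^{\otimes n}$.
\end{theorem}

So if $E$ has no isolated points, the terminal point cannot be recovered from
$\mu_t$, nor from any projection of $\mu_t$. For the standard families of
processes the theorem gives the exact dividing line. By a {\em fractional
diffusion} we mean a diffusion as in \cite[Section 3]{Ba}: balls have measure of
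order $r^{d_f}$, and $p_t$ obeys two-sided sub-Gaussian bounds with walk
dimension $d_w$. Its spectral dimension is $d_s=2d_f/d_w$.

\begin{corollary}\label{cor:examples}
{\em (i)} For a fractional diffusion, the conditional law of $X_t$ given $\mu_t$
is almost surely absolutely continuous with respect to $m$ if $d_s<2$, and almost
surely singular if $d_s\ge2$.

{\em (ii)} For the symmetric $\alpha$-stable process on $\R$, this conditional
law is almost surely equivalent to Lebesgue measure on the whole of $\{L_t>0\}$
if $1<\alpha<2$, and almost surely singular if $\alpha\le1$.
\end{corollary}

Brownian motions on the Sierpi\'nski gasket and on the planar Sierpi\'nski
carpet have $d_s<2$ \cite{BP,BB}. For them, then, even the final direction
cannot be recovered from the angular occupation measure. This is the behavior
that \cite{PPPY} expected in the plane.

The same method gives quantitative results on every finite graph. Let $V$ be a
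finite connected network with at least two vertices and conductances $W_{uv}$.
Put $m(v)=\sum_uW_{uv}$, $M=\sum_vm(v)$ and $\pi=m/M$. Let $X$ jump at rate one,
from $v$ to $u$ with probability $W_{vu}/m(v)$, and let $L_t(v)=\mu_t(v)/m(v)$.
Write $\thit$ for the maximal expected hitting time and $\tcov$ for the maximal
expected cover time. Define two random probability measures on $V$ by
\[
\Pi_t(y):=\P_x(X_t=y\mid\mu_t),\qquad
\Sigma_t(y):=\frac{\pi(y)\sqrt{L_t(y)}}{\sum_v\pi(v)\sqrt{L_t(v)}}\,.
\]

\begin{theorem}\label{th:graph}
There is a universal constant $C$ such that for every network, every starting
point $x$ and every $t>0$,
\begin{align}
\E_x\max_{y}\Big(1-\frac{\Pi_t(y)}{\pi(y)}\Big)&\le C\sqrt{\frac{\tcov}{t}}\,,
\label{eq:sep}\\
\E_x\|\Pi_t-\Sigma_t\|_{TV}&\le C\,\frac{\thit}{t}+Ce^{-t/(C\tcov)} .
\label{eq:sqrt}
\end{align}
\end{theorem}

The maximum in (\ref{eq:sep}) equals $1$ as long as some vertex is unvisited. If
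its expectation is at most $1/2$ for every $x$, then $t\ge\tcov/2$. Hence on all
networks, up to universal factors, the time needed to lose the particle in this
sense is the cover time.

The bound (\ref{eq:sqrt}) should be compared with the {\em sampling property}
studied in \cite{PPPY}, which here would say that $\Pi_t(y)$ is proportional to
$\pi(y)L_t(y)$. For reversible chains at large times the correct rule uses the
square root of $L_t$. Already on two vertices, both $\pi$ and the sampling rule
miss $\Pi_t$ by order $t^{-1/2}$, while $\Sigma_t$ misses it by order $t^{-1}$.
So neither power of $t$ in Theorem \ref{th:graph} can be improved.

Both theorems come from Theorem \ref{th:ineq}, an inequality valid for every
finite reversible chain. It says that two terminal points $y$ and $z$ are hard
to tell apart whenever the spins at $y$ and $z$ are well correlated in a plane
rotator (XY) model whose couplings are built from the local times.
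Section \ref{sec:gff} bounds this correlation from below.
Theorem \ref{th:graph} is proved in Section \ref{sec:graph}, and
Theorem \ref{th:main} and its corollary in Section \ref{sec:cont}.

Earlier work on the ``burglar'' problem of \cite{WY} treats the line
\cite{Al,LST,Dr2}, self-repelling motions on the line \cite{Du,Yu}, trees
\cite{LZ} and cable graphs \cite{Dr1}, where one-dimensional Ray--Knight theorems
are available. On general spaces, isomorphism theorems describe the sum of the
local times and an independent squared Gaussian field, and this sum has been
inverted on graphs in \cite{ST}. But the sum carries less information than the
local times, so showing that it hides the particle does not show that they do.

Our tools have the following sources. The density formula in
Lemma \ref{lem:density} is a version for several walks of the formula of Huang,
Kious, Sidoravicius and Tarr\`es \cite{HKST}, which counts paths by their
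last-exit trees as in \cite{KR}; see also \cite{BHK}. Lemma \ref{lem:rsd}
transcribes to rotators an argument of Regev and Stephens-Davidowitz \cite{RS}
for lattice Gaussians, using Ginibre's duplication of variables \cite{Gi}. The
link between cover times, the free field and chaining is due to Ding, Lee and
Peres \cite{DLP}. The new step is to combine the first two of these, so that the
unknown terminal point becomes a movable charge in the rotator model.

Two matters are left open. When $d_s\ge2$ we prove that the conditional law is
singular, but not that it is a point mass, as it is in $\R^d$. We also do not
know whether continuity can be dispensed with.

\begin{conjecture}
If $g$ is finite and continuous, then the conditional law of $X_t$ given $\mu_t$
is absolutely continuous, whether or not the local times are continuous.
\end{conjecture}

\section{An inequality for reversible chains}\label{sec:ineq}

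Let $V$ be a finite set. In this section $X$ jumps from $v$ to $u\ne v$ at rate
$W_{vu}=W_{uv}\ge0$ and is killed at rate $\kappa_v\ge0$. We assume that its
lifetime $\zeta$ is finite from every starting point. Put $W_{vv}=0$,
$D_v=\kappa_v+\sum_uW_{vu}$, $A={\rm diag}(D)-W$ and $G=A^{-1}$. Let $L_t(v)$ be
the time spent at $v$ up to time $t$, and define measures on $[0,\infty)^V$ by
\[
\nu_{xy}(\cdot):=\E_x\int_0^\zeta\one_{L_t\in\,\cdot}\,\one_{X_t=y}\,dt .
\]
The total mass of $\nu_{xy}$ is $G_{xy}$. By the Feynman--Kac formula its
Laplace transform at $\lambda$ is $(A+{\rm diag}\,\lambda)^{-1}_{xy}$. Hence
\begin{equation}\label{eq:symm}
\nu_{xy}=\nu_{yx}\qquad\mbox{and}\qquad\ell_x\,\nu_{yy}(d\ell)=\ell_y\,\nu_{xx}(d\ell).
\end{equation}
For the second identity, differentiate in $\lambda$ to see that both sides have
the transform $((A+{\rm diag}\,\lambda)^{-1}_{xy})^2$.

Given $\ell\in[0,\infty)^V$, let $J_{uv}=W_{uv}\sqrt{\ell_u\ell_v}$. For
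$q\in\Z^V$ put
\[
Z_\ell(q):=\int e^{iq\cdot\theta}
\exp\Big(\sum_{\{u,v\}}2J_{uv}\cos(\theta_u-\theta_v)\Big)\,d\theta ,
\]
where $d\theta$ is the uniform probability measure on $(\R/2\pi\Z)^V$. For an
array $n=(n_{uv})$ of nonnegative integers, indexed by ordered pairs of distinct
vertices, write $\dv n(v)=\sum_u(n_{vu}-n_{uv})$. Expanding the exponential gives
\begin{equation}\label{eq:current}
Z_\ell(q)=\sum_{n:\,\dv n=q}\ \prod_{(u,v)}\frac{J_{uv}^{\,n_{uv}}}{n_{uv}!}\ \ge0 .
\end{equation}
The {\em rotator correlation} of $y$ and $z$ is
\[
c_{yz}(\ell):=\frac{Z_\ell(\delta_y-\delta_z)}{Z_\ell(0)}\in[0,1].
\]
It is the mean of $\cos(\theta_y-\theta_z)$ in the rotator model with couplings
$2J_{uv}$. It is continuous in $\ell$. For $y\ne z$ it is positive exactly when
$y$ and $z$ are joined by a path of edges with $J_{uv}>0$.

\begin{theorem}\label{th:ineq}
Let $x,y,z\in V$ with $y\ne z$. The measures $\nu_{xy}$ and $\nu_{xz}$ are
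equivalent on $\{c_{yz}>0\}$, and for every integer $k\ge1$,
\begin{equation}\label{eq:moments}
\int_{\{c_{yz}>0\}}c_{yz}^{\,k(k-1)}
\Big(\frac{d\nu_{xy}}{d\nu_{xz}}\Big)^k d\nu_{xz}\le G_{xz}.
\end{equation}
Moreover, for $y\ne x$,
\begin{equation}\label{eq:pointwise}
\nu_{xy}(d\ell)\le\frac1{c_{xy}(\ell)}\sqrt{\frac{\ell_y}{\ell_x}}\;\nu_{xx}(d\ell)
\qquad\mbox{on }\{c_{xy}>0\}.
\end{equation}
\end{theorem}

The idea is to view $\nu_{xz}$ and $\nu_{xy}$ as the first two terms of a
sequence of measures whose densities are nearly log-convex. Let $H_z$ be the
hitting time of $z$. Put $\eta_{yz}=\P_y(L_{H_z}\in\cdot\,,\ H_z<\zeta)$, and
\[
\Lambda_k:=\nu_{xz}*\eta_{yz}^{*k},\qquad k\ge0 .
\]
Thus $\Lambda_k$ describes one walk from $x$ to $z$ together with $k$ walks from
$y$ stopped at $z$. Its mass is at most $G_{xz}$. By the strong Markov property,
\begin{equation}\label{eq:strong}
\eta_{yz}*\nu_{zw}=\one_{\ell_z>0}\,\nu_{yw}\qquad(w\in V).
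\end{equation}
With (\ref{eq:symm}) this gives $\Lambda_0=\nu_{xz}$ and
$\Lambda_1=\one_{\ell_z>0}\,\nu_{xy}$.

\begin{lemma}\label{lem:density}
Let $K\subseteq V$ contain $x,y,z$, and let $b=\delta_y-\delta_z$. On the face
$\{\ell:\ell_v>0\mbox{ if and only if }v\in K\}$, the measure $\Lambda_k$ has
Lebesgue density
\begin{equation}\label{eq:density}
\lambda_k(\ell)=e^{-D\cdot\ell}\sum_TW(T)\,\ell^{(q_T+kb)/2}\,Z_\ell(q_T+kb).
\end{equation}
Here $T$ runs over the spanning trees of $K$ directed towards $z$, regarded as
arrays of zeros and ones, $W(T)=\prod_{(u,v)\in T}W_{uv}$,
$q_T=\delta_x-\delta_z-\dv T$, and $\ell^{q/2}=\prod_{v\in K}\ell_v^{q(v)/2}$.
\end{lemma}

\pf Run the $k$ walks from $y$ in turn, and then the walk from $x$. Suppose that
together they visit exactly the set $K$. At each vertex, list in order the
destinations of the departures from that vertex. The last entries of the lists at
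the vertices $v\ne z$ form a tree $T$ directed towards $z$. Indeed every walk
ends at $z$, so the time of last departure increases along these arrows until
$z$ is reached. If $n$ counts the remaining entries, then $\dv n=q_T+kb$.

Conversely, take such a tree $T$, an array $n$ on $K$ with $\dv n=q_T+kb$, and at
each vertex an ordering of the entries counted by $n$. Append the arrow of $T$
at each $v\ne z$. Run the walks by reading the lists. Stop each of the first $k$
when it reaches $z$, and stop the last when it finds an exhausted list. No walk
finds an exhausted list at $v\ne z$, since the length of that list is the number
of entries pointing to $v$ plus the number of walks that start at $v$. So the
last walk stops at $z$. The unused entries then have zero divergence. None of
them leaves $z$, so none enters $z$. If a vertex had an unused entry, its arrow
in $T$ would be unused, and so its parent would have an unused entry.
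Continuing to the root gives a contradiction. Thus all entries are used, and the
two constructions are inverse to each other.

Write $n_v=\sum_un_{vu}$. For given $T$ and $n$ there are
$\prod_vn_v!/\prod_{(u,v)}n_{uv}!$ orderings, each with weight
$W(T)\prod W_{uv}^{n_{uv}}$. There are $n_v+1$ holding periods at each $v\in K$;
at $z$ the extra one is the final period of the last walk. A period of length
$s$ at $v$ has weight $e^{-D_vs}ds$, so the total time at $v$ has weight
$e^{-D_v\ell_v}\ell_v^{n_v}\,d\ell_v/n_v!$. The density is therefore
\[
e^{-D\cdot\ell}\sum_TW(T)\sum_{\dv n=q_T+kb}\ \prod_{(u,v)}
\frac{(W_{uv}\ell_u)^{n_{uv}}}{n_{uv}!}\,.
\]
Since $W_{uv}\ell_u=J_{uv}\sqrt{\ell_u/\ell_v}$ for $u,v\in K$, formula
(\ref{eq:current}) turns this into (\ref{eq:density}).
\endpf

\begin{lemma}\label{lem:rsd}
For all $a,b\in\Z^V$,
\[
Z_\ell(a)^2Z_\ell(b)^2\le Z_\ell(0)^2\,Z_\ell(a+b)\,Z_\ell(a-b).
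\]
\end{lemma}

\pf The map $(\alpha,\alpha')\mapsto(\alpha+\alpha',\alpha-\alpha')$ is a
surjective endomorphism of the product of two tori, so it preserves the uniform
measure. Make this substitution in the product of the integrals for $Z_\ell(a)$
and $Z_\ell(b)$. The two exponential weights combine into
\[
{\cal K}(\alpha,\alpha')=\exp\Big(\sum_{\{u,v\}}4J_{uv}
\cos(\alpha_u-\alpha_v)\cos(\alpha'_u-\alpha'_v)\Big),
\]
which is even in each variable. Hence $Z_\ell(a)Z_\ell(b)=B(a+b,a-b)$, where
\[
B(q,q'):=\iint\cos(q\cdot\alpha)\cos(q'\cdot\alpha')\,
{\cal K}(\alpha,\alpha')\,d\alpha\,d\alpha' .
\]
The exponential series writes ${\cal K}$ as a sum of terms
$\psi(\alpha)\psi(\alpha')$ with $\psi$ real. So $B$ is positive semidefinite,
and $B(q,q')^2\le B(q,q)B(q',q')$. Finally $B(q,q)=Z_\ell(q)Z_\ell(0)$.
\endpf

\noindent{\sc Proof of Theorem} \ref{th:ineq}: The set $\{c_{yz}>0\}$ is a union
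of faces whose index sets contain $y$ and $z$. All the measures concerned are
carried by $\{\ell_x>0\}$, so we may work on one face as in
Lemma \ref{lem:density}. Write $c=c_{yz}(\ell)$. By Lemma \ref{lem:rsd},
\[
c\,Z_\ell(q_T+kb)\le\big[Z_\ell(q_T+(k-1)b)\,Z_\ell(q_T+(k+1)b)\big]^{1/2}.
\]
The powers of $\ell$ in (\ref{eq:density}) form a geometric sequence in $k$.
Summing over $T$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{eq:convex}
c^2\lambda_k^2\le\lambda_{k-1}\lambda_{k+1}\qquad(k\ge1).
\end{equation}
Where $c>0$ and $\lambda_1>0$, it follows that all the $\lambda_k$ are positive.
So $\nu_{xy}\ll\nu_{xz}$ on $\{c>0\}$, and exchanging $y$ and $z$ gives
equivalence. By (\ref{eq:convex}) we have
$\lambda_{j+1}/\lambda_j\ge c^{2j}\lambda_1/\lambda_0$, and hence
\[
c^{k(k-1)}(\lambda_1/\lambda_0)^k\,\lambda_0\le\lambda_k .
\]
Integrating over all the faces gives (\ref{eq:moments}).

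Now take $z=x$. By (\ref{eq:strong}) and (\ref{eq:symm}),
$\Lambda_2=\eta_{yx}*\nu_{xy}=\one_{\ell_x>0}\,\nu_{yy}=(\ell_y/\ell_x)\,\nu_{xx}$.
Thus (\ref{eq:convex}) with $k=1$ is (\ref{eq:pointwise}).
\endpf

\noindent{\bf Remark.} On two vertices $x,y$, formula (\ref{eq:density}) gives
\[
\frac{d\nu_{xy}}{d\nu_{xx}}=\sqrt{\frac{\ell_y}{\ell_x}}\;
\frac{I_0(2J_{xy})}{I_1(2J_{xy})}\,,
\]
where $I_0$ and $I_1$ are modified Bessel functions. So (\ref{eq:pointwise}) is
an equality in this case. Since $I_0(s)/I_1(s)=1+1/(2s)+O(s^{-2})$, the central
limit theorem for the occupation times gives the rates quoted after
Theorem \ref{th:graph}.

\section{Rotators and the free field}\label{sec:gff}

To use Theorem \ref{th:ineq} we need lower bounds on $c_{yz}$ that do not depend
on the number of vertices. We use two classical facts. The first is Ginibre's
inequality \cite{Gi}: the rotator correlation is a nondecreasing function of each
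coupling, and hence of $\ell$. The second is that the arguments of a complex free
field, given its moduli, form a rotator model. Precisely, polar coordinates show
that
\begin{equation}\label{eq:polar}
\E\big[{\rm Re}\,\Phi_y\overline\Phi_z\ \big|\ (|\Phi_v|)_{v\in V}\big]
=|\Phi_y||\Phi_z|\,c_{yz}(|\Phi|^2)
\end{equation}
for each of the following Gaussian vectors $\Phi\in\C^V$.
\begin{enumerate}
\item[(a)] $\Phi$ vanishes off a subset $U$, and has density proportional to
$\exp(-\sum_{u,v}A_{uv}\Phi_u\overline\Phi_v)$ on $\C^U$. Its covariance
$\E\Phi_u\overline\Phi_v$ is the Green function of the chain killed on leaving
$U$.
\item[(b)] The network is connected, $\Phi_o$ is a positive constant at one
vertex $o$, and the other coordinates have density proportional to
$\exp(-\sum_{\{u,v\}}W_{uv}|\Phi_u-\Phi_v|^2)$.
\end{enumerate}
In case (b) the angle at $o$ is pinned. By rotation invariance this does not
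affect differences of angles.

\begin{lemma}\label{lem:compare}
Let $\Phi$ be as in {\em (a)} or {\em (b)}, and fix $\ell$. Let $\A$ be an event
determined by the moduli of $\Phi$, on which $|\Phi_v|^2\le\ell_v$ for all $v$.
Then
\[
(1-c_{yz}(\ell))\ \E\big[|\Phi_y||\Phi_z|;\A\big]\le\tfrac12\,\E|\Phi_y-\Phi_z|^2 .
\]
\end{lemma}

\pf By (\ref{eq:polar}) and Ginibre's inequality, the left side is at most
$\E[|\Phi_y||\Phi_z|-{\rm Re}\,\Phi_y\overline\Phi_z;\A]$. The integrand is at
most $\frac12|\Phi_y-\Phi_z|^2$.
\endpf

Suppose now that the network is connected, and let $R(y,z)$ be the effective
resistance for the conductances $W$. Let $\phi$ be the real Gaussian free field
pinned to $0$ at a vertex $o$, so that $\E(\phi_y-\phi_z)^2=R(y,z)$. Put
$\Gamma=\E\max_v\phi_v$, which does not depend on $o$. Then
\begin{equation}\label{eq:Gamma}
\E\max_v|\phi_v|\le2\Gamma\qquad\mbox{and}\qquad R(y,z)\le2\pi\Gamma^2 ,
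\end{equation}
the second because $\E\max(\phi_y,\phi_z)=\sqrt{R(y,z)/2\pi}$.

\begin{lemma}\label{lem:network}
If $\beta\ge(18\Gamma)^2$ and $\min_v\ell_v\ge\beta$, then
$c_{yz}(\ell)\ge e^{-18R(y,z)/\beta}$ for all $y,z$.
\end{lemma}

\pf Let $\phi'$ be an independent copy of $\phi$. The vector
$\Phi=\frac23\sqrt\beta+(\phi+i\phi')/\sqrt2$ is of type (b), and
$\E|\Phi_y-\Phi_z|^2=R(y,z)$. Let $\A$ be the event that
$\frac13\sqrt\beta\le|\Phi_v|\le\sqrt\beta$ for all $v$. Since
$\E\max_v|\Phi_v-\frac23\sqrt\beta|\le3\Gamma$, Markov's inequality gives
$\P(\A)\ge1/2$. By Lemma \ref{lem:compare}, $1-c_{yz}(\ell)\le9R(y,z)/\beta$.
This is less than $1/2$ by (\ref{eq:Gamma}), and $1-s\ge e^{-2s}$ on $[0,1/2]$.
\endpf

\section{Finite networks and the cover time}\label{sec:graph}

In this section we prove Theorem \ref{th:graph}, so $X$ is again the walk that
jumps at rate one. The letter $C$ denotes universal constants. Write
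$h_t(x,y)=\P_x(X_t=y)/\pi(y)$. We use four known facts.
\begin{enumerate}
\item[(1)] The commute time between $y$ and $z$ is $MR(y,z)$, so
$\thit\le M\max R\le2\thit$. The function $h_s(y,y)-1$ is nonnegative and
nonincreasing in $s$, with integral $\E_\pi H_y\le\thit$; see \cite{AF}.
Consequently $h_t(x,y)\le\sqrt{h_t(x,x)h_t(y,y)}\le1+\thit/t$.
\item[(2)] $M\Gamma^2\le C\tcov$ \cite{DLP}.
\item[(3)] Start $X$ at $x$, let $\tau(a)$ be the time at which $L(x)$ reaches
$a$, and let $\phi$ be an independent free field pinned at $x$. Then
$\E\tau(a)=aM$, and $L_{\tau(a)}+\frac12\phi^2$ has the same law as
$\frac12(\phi+\sqrt{2a})^2$ \cite{EKMRS}.
\item[(4)] Suppose that random variables $\xi_v$ satisfy
$\P(|\xi_y-\xi_z|>sa\sqrt{R(y,z)})\le17e^{-s^2/4}$ for all $s>0$ and all $y,z$.
Then $\E\max_{y,z}|\xi_y-\xi_z|\le Ca\Gamma$. This is the generic chaining bound
combined with the majorizing measure theorem \cite[Chapter 2]{Ta}.
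\end{enumerate}
Put $\beta_0=(24\Gamma)^2$ and $t_0=16M\beta_0$. By (1), (2) and
(\ref{eq:Gamma}), we have $\thit\le t_0\le C\tcov$.

\begin{lemma}\label{lem:blanket}
For $s\ge t_0$ and every $x$,
\[
\P_x\Big(\min_vL_s(v)<\frac{s}{128M}\Big)\le e^{-s/(16t_0)} .
\]
\end{lemma}

\pf Apply (3) with $a=4\beta_0$. With probability at least $7/8$ we have
$\max|\phi|\le\sqrt{\beta_0/2}$. On that event
$\frac12(\phi+\sqrt{2a})^2\ge\frac94\beta_0$ and $\frac12\phi^2\le\frac14\beta_0$.
Hence $\P_x(\min L_{\tau(a)}\ge\beta_0)\ge3/4$. Also $\P_x(\tau(a)>t_0)\le1/4$.
So from any starting point, $\min L_{t_0}\ge\beta_0$ with probability at least
$1/2$.

Now $[0,s]$ contains $n\ge s/(2t_0)$ consecutive intervals of length $t_0$. By
the Markov property and Hoeffding's inequality, with probability at least
$1-e^{-n/8}$, at least $n/4$ of them add $\beta_0$ or more to every local time.
\endpf

Both assertions of the theorem are trivial for $t<18t_0$ if $C$ is large, so fix
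$t\ge18t_0$. Let
\[
\beta=\frac t{512M}\ge(18\Gamma)^2,\qquad\G=\{\ell:\min_v\ell_v\ge\beta\},\qquad
\nu^s_{xy}=\frac{\P_x(L_s\in\cdot\,,\ X_s=y)}{\pi(y)}\,.
\]
The measure $\nu^s_{xy}$ has mass $h_s(x,y)$ and is carried by
$\{\ell:m\cdot\ell=s\}$. Kill $X$ at an independent exponential time $S$ of mean
$t$, and run it with the clock $\sum_vL_s(v)$. The result is the chain of
Section \ref{sec:ineq} with $\kappa=m/t$. For this chain
\begin{equation}\label{eq:slices}
\nu_{xy}=\frac1M\int_0^\infty e^{-s/t}\,\nu^s_{xy}\,ds,\qquad
G_{xy}\le G_{yy}\le\frac{t+\thit}M\le\frac{2t}M\,.
\end{equation}

\medskip
\noindent{\sc Proof of} (\ref{eq:sqrt}): Since $s$ is a function of $\ell$, the
relations (\ref{eq:symm}) and (\ref{eq:pointwise}) hold on $(0,\infty)^V$ with
$\nu^s$ in place of $\nu$, for almost every $s$. They extend to every $s$,
because $\nu^s_{xy}$ is weakly continuous in $s$ and we may test against
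continuous functions with compact support in $(0,\infty)^V$.

Let $Q=\sum_y\pi(y)\nu^t_{xy}$, the law of $L_t$, and define
\[
\widetilde Q(d\ell)=\one_\G(\ell)\sum_y\pi(y)\sqrt{\ell_y/\ell_x}\ \nu^t_{xx}(d\ell).
\]
Put $\epsilon=18\max R/\beta$. Then $\epsilon\le1$ and $\epsilon\le C\thit/t$.
Regard $\Pi_t$ and $\Sigma_t$ as functions of $\ell$. By (\ref{eq:pointwise}) and
Lemma \ref{lem:network},
\[
\Pi_t(y)\,Q=\pi(y)\,\nu^t_{xy}\le e^\epsilon\,\Sigma_t(y)\,\widetilde Q
\qquad\mbox{on }\G,
\]
the case $y=x$ being trivial. Summing over $y$ shows that
$e^\epsilon\widetilde Q-Q$ is a nonnegative measure on $\G$. Therefore
$(\Pi_t(y)-\Sigma_t(y))_+\,Q\le\Sigma_t(y)\,(e^\epsilon\widetilde Q-Q)$ on $\G$.
Summing again,
\[
\E_x\|\Pi_t-\Sigma_t\|_{TV}\le e^\epsilon\widetilde Q(\G)-1+2Q(\G^c).
\]
By the Cauchy--Schwarz inequality and (\ref{eq:symm}),
\[
\int_\G\sqrt{\ell_y/\ell_x}\ d\nu^t_{xx}\le\sqrt{h_t(x,x)\,h_t(y,y)}\le1+\thit/t .
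\]
Hence $\widetilde Q(\G)\le1+\thit/t$. Lemma \ref{lem:blanket} gives
$Q(\G^c)\le e^{-t/(16t_0)}$, and (\ref{eq:sqrt}) follows.
\endpf

\noindent{\sc Proof of} (\ref{eq:sep}): We first work at the random time $S$. Let
$Q$ now be the law of $L_S$ under $\P_x$, so that
$Q=(M/t)\sum_w\pi(w)\nu_{xw}$. On $\G$, each $\nu_{xy}$ has a positive Lebesgue
density $f_y$. Given $L_S$, which determines $S$, the probability that $X_S=y$ is
$\pi(y)f_y/\sum_w\pi(w)f_w$.

By (\ref{eq:moments}), Lemma \ref{lem:network} and (\ref{eq:slices}),
\[
\int_\G(f_y/f_z)^kf_z\,d\ell\le\frac{2t}M\,e^{18k(k-1)R(y,z)/\beta}
\qquad(k=1,2,\dots).
\]
Put $\Delta=6\sqrt{R(y,z)/\beta}$, which is at most $1$. The Cauchy--Schwarz
inequality gives
\[
\int_\G\Big(\frac{f_y}{f_z}\Big)^kf_w\,d\ell
\le\Big[\int_\G\Big(\frac{f_y}{f_z}\Big)^{2k}f_z\,d\ell
\int_\G\Big(\frac{f_w}{f_z}\Big)^2f_z\,d\ell\Big]^{1/2}
\le\frac{3t}M\,e^{k^2\Delta^2},
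\]
where we used $2e^{18R(w,z)/\beta}\le2e^{\pi/9}<3$. Set $\xi_v=\log f_v$ on $\G$
and $\xi_v=0$ elsewhere. Averaging over $w$, we find that for $y\ne z$, $s>0$ and
every integer $k\ge0$,
\[
Q(\xi_y-\xi_z>s\Delta)\le3e^{-sk\Delta+k^2\Delta^2}=3e^{(k\Delta-s/2)^2-s^2/4}.
\]
Take $k=\lfloor s/(2\Delta)\rfloor$, and then exchange $y$ and $z$. This gives
$Q(|\xi_y-\xi_z|>s\Delta)\le17e^{-s^2/4}$. By (4),
\begin{equation}\label{eq:osc}
\int\max_{y,z}|\xi_y-\xi_z|\ dQ\le\frac{C\Gamma}{\sqrt\beta}\le C\sqrt{t_0/t}\,.
\end{equation}

Let $u(x,s)$ be the left side of (\ref{eq:sep}) at time $s$. On $\G$ we have
\[
\max_y\Big(1-\frac{f_y}{\sum_w\pi(w)f_w}\Big)\le\max_{y,z}|\xi_y-\xi_z| .
\]
For $s\ge t/4$, Lemma \ref{lem:blanket} gives
$\P_x(L_s\notin\G)\le e^{-t/(64t_0)}$. With (\ref{eq:osc}) it follows that, for
every $x$,
\begin{equation}\label{eq:average}
\frac1t\int_{t/4}^{t/2}u(x,s)\,ds\le C\sqrt{t_0/t}\,.
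\end{equation}

To return to the fixed time $t$, reveal in addition the path up to time $t-s$,
where $s\le t/2$. By the Markov property, the resulting conditional law of $X_t$
is that for a walk of duration $s$ from $X_{t-s}$, given its own local times. Its
conditional expectation given $L_t$ is $\Pi_t$. Jensen's inequality and (1) give
\[
u(x,t)\le\sum_w\P_x(X_{t-s}=w)\,u(w,s)\le2\sum_w\pi(w)\,u(w,s).
\]
Average over $s\in[t/4,t/2]$ and apply (\ref{eq:average}).
\endpf

\section{Non-recovery of the endpoint}\label{sec:cont}

Let $X$ be a process on $E$ with continuous local times. We regard $L_t$ as a
random element of $C(E)$, whose Borel $\sigma$-field is generated by the
evaluations at any countable dense set of points. Let $M^t_x$ be the law of
$(X_t,L_t)$ under $\P_x$, and define
\[
\nu_{xy}(\cdot):=\E_x\int_0^\infty e^{-s}\,\one_{L_s\in\,\cdot}\ dL_s(y).
\]
This measure has mass $g(x,y)$. We use the following standard facts; see
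\cite{MRbook} for background.
\begin{enumerate}
\item[(1)] By the occupation formula,
\[
\int_0^\infty e^{-r}M^r_x(dy,d\ell)\,dr=m(dy)\,\nu_{xy}(d\ell).
\]
By reversibility, $m(dx)M^t_x(dy,d\ell)$ is symmetric in $x$ and $y$. Under
$\P_w$, almost surely $L_s(w)>0$ for all $s>0$.
\item[(2)] Let $F\subseteq E$ be finite. Kill $X$ at an independent exponential
time $S$ of mean one, and run it with the clock $\sum_{v\in F}L_s(v)$. This gives
a Markov chain on $F$, whose time spent at $v$ is the local time of $X$ at $v$.
Its Green matrix is the restriction of $g$ to $F\times F$. That matrix is
symmetric, so the chain is of the kind considered in Section \ref{sec:ineq}. For
$x,y\in F$, its measure $\nu^F_{xy}$ is the image of $\nu_{xy}$ under restriction
to $F$.
\item[(3)] The centered Gaussian process on $E$ with covariance $g$ has a
continuous version. By a theorem of Marcus and Rosen \cite{MR}, for continuous
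$g$ this is equivalent to joint continuity of the local times.
\end{enumerate}

For a relatively compact open set $U$ and $\beta>0$, write
\[
\G=\{\ell\in C(E):\inf\nolimits_U\ell\ge\beta\},\qquad
\G^+=\{\ell\in C(E):\inf\nolimits_U\ell>\beta\}.
\]
Call a triple $(U,\beta,B)$ {\em admissible} if $B$ is a nonempty open subset of
$U$ and, for all $x\in E$ and $y,z\in B$, the measures $\nu_{xy}$ and $\nu_{xz}$
are equivalent on $\G$. The next lemma is where Theorem \ref{th:ineq} enters. We
postpone its proof until the theorem and its corollary have been deduced.

\begin{lemma}\label{lem:key}
For every $U$, $\beta$ and $w\in U$, there is an admissible triple $(U,\beta,B)$
with $w\in B$.
\end{lemma}

The first step is to pass from an exponential time to a fixed one. Given an
admissible triple, put
\[
\widetilde M^t_x(dy,d\ell):=\one_B(y)\,m(dy)\,M^t_x(B\times d\ell).
\]

\begin{lemma}\label{lem:fixed}
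For every $x$ and $t>0$, the measures $M^t_x$ and $\widetilde M^t_x$ are
equivalent on $B\times\G^+$. Also $L_t(X_t)>0$ almost surely under $\P_x$.
\end{lemma}

\pf Call a pair $(w,r)$ {\em good} if $M^r_w$ and $\widetilde M^r_w$ are
equivalent on $B\times\G$ and $\P_w(L_r(X_r)>0)=1$. The set of good pairs is
measurable, since equivalence of finite measures can be tested on a countable
generating algebra.

Fix $w\in E$ and $y_0\in B$. By (1) and admissibility, the measures
$\int e^{-r}M^r_w\,dr$ and $\int e^{-r}\widetilde M^r_w\,dr$ are both equivalent
to $m\otimes\nu_{wy_0}$ on $B\times\G$. Since $r=\int\ell\,dm$ is a function of
$\ell$, their relative density also serves for $M^r_w$ and $\widetilde M^r_w$,
for almost every $r$. Moreover $\nu_{wy}(\ell(y)=0)=0$ for every $y$, because
$dL_s(y)$ does not charge $\{s:L_s(y)=0\}$. So $(w,r)$ is good for almost every
$r$.

The law of $X_s$ is absolutely continuous. By Fubini's theorem we can therefore
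choose $s_n\downarrow0$ so that each $(X_{s_n},t-s_n)$ is good $\P_x$-almost
surely. The second assertion follows from the Markov property at $s_1$. For the
first, let $N\subseteq B\times\G^+$ be measurable, and consider
\begin{align*}
a_n&=\P_x\big((X_t,L_t)\in N,\ L_t-L_{s_n}\in\G\big),\\
\tilde a_n&=\int_B\P_x\big(X_t\in B,\ (y,L_t)\in N,\ L_t-L_{s_n}\in\G\big)\,m(dy).
\end{align*}
Conditioning on the path up to time $s_n$ shows that $a_n=0$ if and only if
$\tilde a_n=0$. Since $\sup_UL_{s_n}\to0$, these two sequences increase to
$M^t_x(N)$ and $\widetilde M^t_x(N)$.
\endpf

\noindent{\sc Proof of Theorem \ref{th:main}, given Lemma} \ref{lem:key}: Let $U$
run through a countable base of relatively compact open sets, and $\beta$ through
the positive rationals. For each pair, cover $U$ by countably many sets $B$ with
$(U,\beta,B)$ admissible. Say that a triple of this countable family {\em applies
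to} $\ell$ if $\ell\in\G^+$. For every $\ell\in C(E)$, the sets $B$ of the
triples that apply to $\ell$ have union $\{\ell>0\}$.

Let $\Pi_\ell$ be the conditional law of $X_t$ given $L_t=\ell$. By
Lemma \ref{lem:fixed}, on $B\times\G^+$ we have
$M^t_x=\psi\,\widetilde M^t_x$ for a strictly positive function $\psi$. So for
almost every $\ell\in\G^+$,
\[
\Pi_\ell(dy)=\psi(y,\ell)\,\Pi_\ell(B)\,m(dy)\qquad\mbox{on }B .
\]
Thus almost surely, for every triple that applies, the restriction of $\Pi_\ell$
to $B$ is either equivalent to $m$ on $B$ or zero. Let $O(\ell)$ be the union of
the sets $B$ of the first kind, and $O'(\ell)$ the union of those of the second.
These open sets cover $\{\ell>0\}$. They are disjoint because $m$ has full
support. By Lemma \ref{lem:fixed}, $\Pi_\ell$ is carried by $\{\ell>0\}$. Hence
it is equivalent to $m$ restricted to $O(\ell)$, and $X_t\in O(L_t)$ almost
surely. This proves (i).

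For (ii), fix $r>0$ and let $Q^r_w$ be the law of $L_r$ under $\P_w$. Part (i)
gives $M^r_w\ll m\otimes Q^r_w$ for every $w$. Let $Q^r=\int Q^r_w\,m'(dw)$,
where $m'$ is a probability measure equivalent to $m$. Then the
$(y,\ell)$-marginal of $m(dw)M^r_w(dy,d\ell)$ is absolutely continuous with
respect to $m\otimes Q^r$. By reversibility the same holds for its
$(w,\ell)$-marginal, which is $m(dw)Q^r_w(d\ell)$. Therefore
$M^r_w\ll m\otimes Q^r$ for $m$-almost every $w$.

We may assume that $t_n=t$, and we put $t_0=0$ here. By the Markov property and
the last paragraph, the joint law of the pairs
$(X_{t_i},L_{t_i}-L_{t_{i-1}})$, $1\le i\le n$, is absolutely continuous with
respect to
\[
(m\otimes Q_x^{t_1})\otimes\bigotimes_{i=2}^n(m\otimes Q^{t_i-t_{i-1}}).
\]
So the positions have a joint density given all the increments of local time.
They then also have one given the sum $L_t$ of these increments.
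\endpf

\noindent{\sc Proof of Corollary} \ref{cor:examples}: If $d_s\ge2$ or
$\alpha\le1$, points are polar; see \cite[Section 3]{Ba} and \cite{Be}. By
Fubini's theorem the range has measure zero. So does the support of $\mu_t$,
which is contained in the range together with countably many left limits. Almost
surely there is no jump at time $t$, so $X_t$ lies in this support. Hence its
conditional law is singular.

If $d_s<2$ or $\alpha>1$, the process has continuous local times; see
\cite[Section 3]{Ba} and \cite{MRbook}. So Theorem \ref{th:main} applies. It
remains to show that $O(L_t)=\{L_t>0\}$ in the stable case. Let
$j(a,b)={\rm const}\cdot|a-b|^{-1-\alpha}$ be the jump kernel, and let
$N=\{(y,\ell):y\notin O(\ell)\}$. With sums taken over the jump times $s<t$, the
compensation formula gives
\begin{align*}
\E_x\sum_s\one_N(X_t,L_t)&=\int_0^t\!ds\ \E_x\!\int\! db\ j(X_s,b)\!
\int\! M^{t-s}_b(dy,d\ell)\,\one_N(y,L_s+\ell),\\
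\E_x\sum_s\one_N(X_s,L_t)&=\int_0^t\!ds\ \E_x\!\int\! db\ j(X_s,b)\!
\int\! M^{t-s}_b(dy,d\ell)\,\one_N(b,L_s+\ell).
\end{align*}
The first expression is zero, since $X_t\in O(L_t)$ almost surely. The kernel $j$
is strictly positive, and $db\,M^{t-s}_b(dy,d\ell)$ is symmetric in $b$ and $y$.
So the second expression is zero too. Thus every jump before time $t$ lands in
$O(L_t)$.

Each component of $\{L_t>0\}$ is an open interval that the path visits before
time $t$. By right continuity the path stays in it during some interval of time,
and that interval contains jump times. So every component meets $O(L_t)$, and is
therefore contained in it.
\endpf

\noindent{\sc Proof of Lemma} \ref{lem:key}: Let $\Psi$ be the complex Gaussian
process $(\phi+i\phi')/\sqrt2$, where $\phi$ and $\phi'$ are independent
continuous centered Gaussian processes on $E$ with covariance $g$. Let $\tau_U$
be the exit time from $U$, and put
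\[
\alpha_0=\P\big(\sup\nolimits_U|\Psi|^2\le\beta\big),\qquad
\gamma=\E_wL_{S\wedge\tau_U}(w),\qquad
\rho(y,z)^2=\E|\Psi_y-\Psi_z|^2 .
\]
We have $\alpha_0>0$, because a centered Gaussian measure on the separable Banach
space $C(\overline U;\C)$ charges every ball around the origin. We have
$\gamma>0$ by (1), since $\tau_U>0$ under $\P_w$. The function $\rho$ is
continuous and vanishes on the diagonal. Set $\delta=\alpha_0\gamma/16$, and
choose an open set $B$ with $w\in B\subseteq U$ such that
\[
\rho(y,z)^2\le\min(\gamma/4,\ \alpha_0\delta/2)\qquad(y,z\in B).
\]
We claim that for every finite set $F$ containing $w$, the rotator correlation
of the chain in (2) satisfies
\begin{equation}\label{eq:half}
c^F_{yz}(\ell)\ge\tfrac12\qquad\mbox{if }y,z\in F\cap B\mbox{ and }
\ell\ge\beta\mbox{ on }F\cap U .
\end{equation}

Let $\Phi$ be the field of type (a) in Section \ref{sec:gff}, for this chain and
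the subset $F\cap U$. It is the restriction of $\Psi$ to $F$, conditioned to
vanish on $F\setminus U$. So $\Psi$ on $F$ is distributed as the sum of $\Phi$
and an independent centered Gaussian vector. It follows that
$\E|\Phi_y-\Phi_z|^2\le\rho(y,z)^2$. It also follows, by Anderson's inequality
\cite{An}, that the event $\A=\{\max_v|\Phi_v|^2\le\beta\}$ has probability at
least $\alpha_0$.

The variance $\E|\Phi_w|^2$ is the expected local time at $w$ before killing and
before hitting $F\setminus U$, so it is at least $\gamma$. By the triangle
inequality, $\E|\Phi_y|^2\ge\gamma/4$ for $y\in F\cap B$. As $|\Phi_y|^2$ is
exponentially distributed,
\[
\P(|\Phi_y|^2<\delta)\le4\delta/\gamma=\alpha_0/4 .
\]
Hence $\E[|\Phi_y||\Phi_z|;\A]\ge\alpha_0\delta/2$ for $y,z\in F\cap B$.
Lemma \ref{lem:compare} now gives
$1-c^F_{yz}(\ell)\le\rho(y,z)^2/(\alpha_0\delta)\le1/2$, which is
(\ref{eq:half}).

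Fix $x\in E$ and distinct $y,z\in B$. Let $F_1\subseteq F_2\subseteq\cdots$ be
finite sets containing $w,x,y,z$, with dense union. Let $N\subseteq C(E)$ be a
measurable set that depends only on the values on some $F_n$. Apply
(\ref{eq:moments}) with $k=2$ to the chain on $F_n$. By (\ref{eq:half}) and the
Cauchy--Schwarz inequality,
\[
\nu_{xy}(N\cap\G)\le\nu_{xy}\big(N\cap\{\ell\ge\beta\mbox{ on }F_n\cap U\}\big)
\le2\sqrt{g(x,z)\,\nu_{xz}(N)}\,.
\]
These sets $N$ form a generating algebra. The inequality between the outer terms
passes to monotone limits, so it holds for every measurable $N$. Thus
$\nu_{xy}\ll\nu_{xz}$ on $\G$. Exchanging $y$ and $z$ shows that $(U,\beta,B)$ is
admissible.
\endpf

\end{document}
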